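\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fo}{\mathfrak{o}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\av}{\alpha^\vee}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Spherical Functions for Bessel and Related Models\\ on Metaplectic Groups}
\author{Claude}
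\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Casselman--Shalika formula for the Bessel (Gan--Gross--Prasad) models on tame
$n$-fold covers of split orthogonal groups, for every $n$. It is a case of a formula for spherical
subgroups of a split group whose generic stabilizer on the flag variety is a central torus. For these
subgroups it extends Sakellaridis's formula from linear groups to covers. We determine the invariant
functionals on a generic unramified principal series, and express the spherical functions as averages
for a new action of the Weyl group, defined by Gauss and Jacobi sums. The Chinta--Gunnells action is a
special case. As a consequence, at coweights that avoid certain congruences modulo $n$, the Bessel
functions are metaplectic Whittaker functions with coefficients modified by explicit Gauss sums.
\end{abstract}

\section{Introduction}

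Let $G$ be a split reductive group over a $p$-adic field $F$, and let $H$ be a subgroup with an open orbit
on the flag variety. A functional on an unramified principal series that transforms by a character of $H(F)$
may be evaluated on the translates of the spherical vector. The resulting spherical functions are the local
factors of periods of automorphic forms. Casselman and Shalika \cite{Cas,CS} computed them for the
Whittaker model. The Bessel models of orthogonal groups were treated by Bump, Friedberg and Furusawa
\cite{BFF} and by Kato, Murase and Sugano \cite{KMS}, whose formula underlies the unramified computation of
Ichino and Ikeda \cite{II}. Sakellaridis \cite{Sa1,Sa2} placed these results in a general theory, and further models were
worked out by Wan and Zhang \cite{WZ}. In each case the spherical function is an average over the Weyl group $W$.

The same questions make sense on an $n$-fold metaplectic cover of $G(F)$, provided that the cover splits over
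$H(F)$. The functional is then seldom unique, and the scalar functional equations of the linear theory become
matrices. For the Whittaker model these matrices were found by Kazhdan and Patterson \cite{KP}. Chinta and Offen
\cite{CO} and McNamara \cite{Mc2} showed that the Whittaker function is an average for the action of $W$
introduced by Chinta and Gunnells \cite{CG}. It may also be described by Demazure--Lusztig operators
\cite{CGP,PP} and, in type A, by crystal graphs \cite{BBF}.

Much less is known for other models. The zonal spherical functions are treated in \cite{CO}, and Frahm and
Kaplan \cite{FK} obtained a formula for the Shalika model on a double cover of the general linear group.
To our knowledge, the problem of extending the formulas of \cite{KMS} and \cite{Sa2} to covers of arbitrary degree
has remained open. Yet the Bessel models exist for every $n$: if the two orthogonal groups are given
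opposite covers, then the cover of their product splits over the diagonal.

We solve this problem for the Bessel models of split orthogonal groups in every corank. More generally we treat
the subgroups $H$ whose generic stabilizer on the flag variety is a central torus, under conditions of good reduction
and nondegeneracy (Definition~\ref{model}). This class also contains the Whittaker model and the
Ginzburg--Rallis model on a cubic cover of $GL_6$. We give a basis of the invariant functionals for generic Satake parameter, and
we evaluate the corresponding spherical functions. The answer is an average for a new action of $W$ on
rational functions. A simple reflection acts by a formula with as many as four terms. One of them is a Jacobi sum, and two
are present only when a congruence modulo $n$ holds.

These congruences lead to a phenomenon that cannot be seen on a linear group. Call a coweight {\it typical} if
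it satisfies none of them, even after applying $W$. At a typical coweight the Bessel function has no poles in the
Satake parameter. It is in fact the metaplectic Whittaker function of the same group, with each coefficient multiplied by
a product of square roots of normalized Gauss sums. When $n=1$ no coweight is typical. The name is taken
from Kac's typical representations of Lie superalgebras \cite{Kac}, since the congruences are attached to the
odd roots of an orthosymplectic superalgebra. A relation between twisted sheaves on such spaces and quantum supergroups
was conjectured by Gaiotto; see Braverman, Finkelberg and Travkin \cite{BFT} for general linear groups and generic twist.

Our method is that of Casselman and Shalika, with a reduction to rank one as in \cite{KMS,Sa1,Sa2}. What is new is the
rank one computation for a torus in a covering group, together with its consequences. We do not treat wild covers, or spherical varieties
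with non-central generic stabilizer, such as $O_r\backslash GL_r$.

Section~\ref{sect2} introduces the covers and the models. In Section~\ref{sect3} we find the invariant functionals
(Theorem~\ref{mult}), and in Section~\ref{sect4} we prove the main formula (Theorem~\ref{main}). The comparison with
Whittaker functions (Theorem~\ref{typical}) is in Section~\ref{sect5}. In Section~\ref{sect6} we make everything explicit for
the Bessel models (Theorem~\ref{bessel}) and evaluate the metaplectic analogue of the unramified Ichino--Ikeda integral.

\section{Covers and Models}\label{sect2}

Let $F$ be a finite extension of $\mathbb{Q}_p$, with integers $\Fo$, maximal ideal $\Fp=\varpi\Fo$ and residue field $\Fq$.
We assume that $q\equiv1\pmod{2n}$, and regard the $n$-th order Hilbert symbol $(~,~)$ as complex valued.
It is trivial on $\Fo^\times\times\Fo^\times$, on pairs $(x,x)$, and whenever one argument lies in $\pm(1+\Fp)$.
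The formula $\xi(u)=(\varpi,u)$ defines an even character of $\Fq^\times$ of order $n$.
Let $\psi$ be a character of $F$ that is trivial on $\Fp$ but not on $\Fo$, and put
$$g(k)=\sum_{u\in\Fq^\times}\xi(u)^k\psi(u),\qquad J(k,l)=\sum_{u\in\Fq-\{0,1\}}\xi(u)^k\xi(1-u)^l.$$
If $n$ is even we choose $\psi$ so that $g(n/2)=q^{1/2}$. We have $g(0)=-1$, and
\begin{equation}\label{gauss}
g(k)g(-k)=q,\qquad J(-k,-l)=q^{-1}g(-k)g(-l)g(k+l)\qquad\text{if }n\nmid k,\ n\nmid l.
\end{equation}

Let $G$ be a split connected reductive group over $\Fo$, with Borel subgroup $B=TU$, opposite unipotent
group $U^-$ and cocharacter lattice $Y$. Let $N$ be the number of positive roots, $\rho$ half their sum, and $\delta$ the modular
character of $B(F)$. Put $K=G(\Fo)$, and let $K_1$ be the kernel of $K\to G(\Fq)$. For a simple root $\alpha$, let $P_\alpha\supset B$
be the corresponding minimal parabolic subgroup and $U^\alpha$ its unipotent radical.

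Fix a Brylinski--Deligne extension of $G$ over $\Fo$ \cite{BD,GG}. It has a $W$-invariant quadratic form $Q$ on $Y$, with
bilinear form $b(\mu,\mu')=Q(\mu+\mu')-Q(\mu)-Q(\mu')$, and $b(\av,\mu)=Q(\av)\pair{\alpha,\mu}$. Let $\tG$ be the associated $n$-fold cover of $G(F)$,
pushed out to a central extension by $\C^\times$. This allows us to absorb characters into splittings. A tilde denotes the inverse image in $\tG$.

We use the following standard properties of the cover. Unipotent subgroups lift canonically, and the lifts are compatible with conjugation.
The group $K$ lifts, compatibly with its unipotent subgroups, and we regard it as a subgroup of $\tG$. The commutator $tt't^{-1}t'^{-1}$ of lifts of
$\mu(x)$ and $\mu'(y)$ is $(x,y)^{b(\mu,\mu')}$. Finally, let $e_{\pm\alpha}(x)$ be the lifted root subgroups, and put
$w_\alpha(x)=e_\alpha(x)e_{-\alpha}(-x^{-1})e_\alpha(x)$, $w_\alpha=w_\alpha(1)$ and $h_\alpha(x)=w_\alpha(x)w_\alpha^{-1}$. Then
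$$h_\alpha(x)h_\alpha(y)=(x,y)^{Q(\av)}h_\alpha(xy).$$
It follows from the definitions that, for $t\in\tT$ and $x\in F^\times$,
\begin{gather}
s_\alpha(t):=w_\alpha tw_\alpha^{-1}=w_\alpha^{-1}tw_\alpha=h_\alpha(\alpha(t))^{-1}t,\label{conj}\\
w_\alpha^{-1}e_\alpha(x^{-1})=e_\alpha(-x)h_\alpha(x)e_{-\alpha}(x).\label{bruhat}
\end{gather}

\begin{definition}\label{model}
A {\it model} is a smooth closed subgroup scheme $H\subset G$, with $H(F)$ unimodular, together with a splitting
$H(F)\to\tG$, satisfying the following conditions.
\begin{enumerate}
\item $\operatorname{Lie}H+\operatorname{Lie}B=\operatorname{Lie}G$, and $Z=H\cap B$ is a central torus of $G$.
\item The splitting agrees with that of $K$ on $H_1=H(F)\cap K_1$ and on $Z(\Fo)$.
\item For each simple root $\alpha$, put $H_\alpha=H\cap P_\alpha$. Either $H_\alpha=Z\times\mathbb{G}_a$ and the splittings of $H(F)$ and $K$ differ on
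$\mathbb{G}_a(\Fo)$, or $H_\alpha$ is a torus and they agree on $H_\alpha(\Fo)$.
\end{enumerate}
In the first case of (3) we call $\alpha$ a {\it Whittaker root}. In the second we call it {\it split} or {\it inert}, according as $H_\alpha$ is split or not.
\end{definition}

We regard $H(F)$ as a subgroup of $\tG$, and often write $H$ for it. By (1), the map $Z\backslash H\to B\backslash G$ is an open immersion. Its
$F$-points form one orbit, because $Z$ is a split torus. By Hensel's lemma,
\begin{equation}\label{hensel}
K_1=H_1\,(B\cap K_1).
\end{equation}

We next put the groups $H_\alpha$ in a normal form. The group $Z\backslash H_\alpha$ acts simply transitively on the complement of its fixed points in the projective
line $B\backslash P_\alpha$. Give the point $Bw_\alpha^{-1}e_\alpha(y)$ the coordinate $y$, so that the identity coset is $y=\infty$.
Conjugating $H$ by $U(\Fo)$ translates these coordinates, and rescaling the $e_\alpha$ by units rescales them, independently for the various simple roots.
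We may therefore assume the following, where $\equiv$ denotes equality modulo $U^\alpha$.

If $\alpha$ is a Whittaker root, the fixed point is $y=0$, and $Z\backslash H_\alpha$ is represented by elements
\begin{equation}\label{formW}
\iota(x)\equiv\psi(x)e_{-\alpha}(x),\qquad x\in F.
\end{equation}

If $\alpha$ is split, the fixed points are $y=0$ and $y=1$. Their common stabilizer in $P_\alpha/U^\alpha$ is $e_{-\alpha}(-1)Te_{-\alpha}(1)$.
Hence $Z\backslash H_\alpha$ is represented by elements
\begin{equation}\label{formS}
\iota(x)\equiv e_{-\alpha}(-1)\tilde\nu(x)e_{-\alpha}(1)=\tilde\nu(x)e_{-\alpha}(1-x),\qquad x\in F^\times.
\end{equation}
Here $\tilde\nu\colon F^\times\to\tT$ is a homomorphism with $\tilde\nu(\Fo^\times)\subset K$, lifting a cocharacter $\nu=\nu_\alpha$ with $\pair{\alpha,\nu}=1$.
Put $\nu'=\nu'_\alpha=\av-\nu=-s_\alpha\nu$. Since $H$ is unimodular, $H_\alpha$ preserves the measure on
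$\operatorname{Lie}H/\operatorname{Lie}H_\alpha=\operatorname{Lie}G/\operatorname{Lie}P_\alpha$. Therefore $\pair{\rho,\nu}=\pair{\rho,\nu'}=1/2$.

If $\alpha$ is inert, the fixed points are the roots of $y^2=\Delta$, with $\Delta$ a nonsquare unit. The element of $Z\backslash H_\alpha$ with
coordinate $y\neq\infty$ lies, modulo $Z$, in
\begin{equation}\label{formI}
U\,\nu(y^2-\Delta)\,w_\alpha^{-1}e_\alpha(y),
\end{equation}
where $\nu=\nu_\alpha$ is a cocharacter of $T/Z$ with $2\nu=\av$. Indeed, its torus component is an $F$-morphism from $\{y^2\ne\Delta\}$ to the split torus $T/Z$,
so it is a constant times $\nu(y^2-\Delta)$ for some $\nu$. By \eqref{bruhat}, its ratio to $\av(y)$ tends to $1$ as $y\to\infty$.

Let $Y_Z\subset Y$ be the cocharacter lattice of $Z$. Put $n_\alpha=n/\gcd(n,Q(\av))$ and
$$\Lambda=\{\mu\in Y\mid b(\mu,Y)\subset n\Z\},\qquad Y'=\{\mu\in Y\mid b(\mu,Y_Z)\subset n\Z\}.$$
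The lattice $Y'$ contains $\Lambda$ and the coroots. It also contains $Y_Z$ and the $\nu_\alpha$ for split $\alpha$, since the lifts of $Z$ and $H_\alpha$ are abelian.

The inverse image in $\tT$ of $\{\mu(\varpi)\mid\mu\in Y\}$ is abelian, and $\C^\times$ is divisible. So we may choose a homomorphism
$\mu\mapsto\varpi^\mu$ from $Y$ to $\tT$ lifting $\mu\mapsto\mu(\varpi)$, such that $\varpi^{\av}=h_\alpha(\varpi)$ for simple $\alpha$ and $\varpi^\mu\in H$ for $\mu\in Y_Z$.
By \eqref{conj}, $s_\alpha(\varpi^\mu)=\varpi^{s_\alpha\mu}$. For split $\alpha$, define $\varepsilon_\alpha\in\C^\times$ by $\tilde\nu(\varpi)=\varepsilon_\alpha\varpi^\nu$.

\section{The Invariant Functionals}\label{sect3}

In this Section we find all $H$-invariant functionals on a generic unramified principal series.

Let $\CT$ be the torus $\Hom(Y'/Y_Z,\C^\times)$, and write $z^\mu$ for the value of $z\in\CT$ at $\mu\in Y'$.
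The group $A=\C^\times T(\Fo)\varpi^\Lambda$ is a maximal abelian subgroup of $\tT$. Let $\chi_z$ be the character of $A$ that is the identity on $\C^\times$,
is trivial on $T(\Fo)$, and satisfies $\chi_z(\varpi^l)=z^{-l}$. We extend it by zero to $\tT$.
Let $I(z)$ be the space of smooth functions on $\tG$ with
$$f(aug)=\delta^{1/2}(a)\chi_z(a)f(g),\qquad a\in A,\ u\in U(F).$$
The group acts on it by right translation $\pi$. Let $\phi_z$ be the $K$-fixed vector with $\phi_z(1)=1$.
Write $z'\sim z$ if $z'$ and $z$ agree on $\Lambda$. Then $I(z')=I(z)$, and the number of such $z'$ is
$$d=[Y':\Lambda+Y_Z].$$
We say that a statement holds for {\it generic} $z$ if it holds on a nonempty Zariski open subset of $\CT$. This subset may be taken stable under $W$ and $\sim$.

For $f\in I(z)$ define
$$\Pi_zf(g)=\sum_{\mu\in Y'/\Lambda}z^\mu\delta^{-1/2}(\varpi^\mu)f(\varpi^\mu g).$$
This function is left invariant under $U$ and $Z$. Let $I^\circ\subset I(z)$ consist of the functions supported in $\tB H$. On $I^\circ$ we have the $H$-invariant functional
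\begin{equation}\label{ell}
\ell_z(f)=\int_{Z\backslash H}\Pi_zf(h)\,dh,
\end{equation}
where the image of $H_1$ has volume $q^{-N}$.

\begin{theorem}\label{mult}
For generic $z$, the functional $\ell_z$ has a unique $H$-invariant extension to $I(z)$. The same is true for the space of functions supported in any
$H$-stable open subset of $B(F)\backslash G(F)$ containing the open orbit. The $\ell_{z'}$ with $z'\sim z$ form a basis of $\Hom_H(I(z),\C)$, which therefore has dimension $d$.
\end{theorem}

For a unipotent $u\in H(F)$, let $\psi_H(u)\in\C^\times$ be the ratio of its given lift to its canonical lift.

\begin{lemma}\label{orbits}
Let $B'$ be a Borel subgroup defined over $F$ that is not in the open $H$-orbit. Then $H\cap B'$ contains either a split torus larger than $Z$, or a unipotent
$u\in H(F)$ with $\psi_H(u)\neq1$.
\end{lemma}

\begin{proof}
We use induction on the codimension of the orbit. The closure of the orbit is a proper subvariety, so it is not a union of fibers of $B\backslash G\to P_\alpha\backslash G$ for
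some simple $\alpha$. Let $P'\supset B'$ be the parabolic subgroup of this type. The orbit of $B'$ under $H\cap P'$ is then finite, so $(H\cap P')^\circ\subset B'$.

The group $H$ has finitely many orbits on the flag variety \cite{Br}. Hence $H\cap P'$ has an open orbit on the line of Borel subgroups of $P'$. Choose an $F$-point $B''$ of it.
The $H$-orbit of $B''$ has smaller codimension, and $(H\cap B'')^\circ\subset H\cap B'$. Tori and unipotent elements lie in the identity component.
So if the orbit of $B''$ is not open, we conclude by induction. If it is open, then $H\cap P'$ is $H(F)$-conjugate to $H_\alpha$, and is contained in $B'$.
The Lemma now follows from condition (3), since a torus in $B'$ is split.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mult}]
Let $\sigma$ be the representation of $\tT$ induced from $\chi_z$. As an $H$-module, $I^\circ$ is compactly induced from the restriction of $\sigma$ to $Z$. So its invariant
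functionals correspond to the $Z$-invariant functionals on $\sigma$. The evaluations at $\varpi^\mu$, $\mu\in Y/\Lambda$, form a basis of the dual of $\sigma$.
They are eigenvectors of $Z(\Fo)$, and are fixed exactly when $\mu\in Y'$. The span of the fixed ones has a second basis, given by the sums with coefficients $z'^\mu$, where
$z'$ runs over the characters of $Y'$ that agree with $z$ on $\Lambda$. These are eigenvectors of $\varpi^{Y_Z}$, and are fixed exactly when $z'\in\CT$.
Thus the $\ell_{z'}$ form a basis of $\Hom_H(I^\circ,\C)$.

There are finitely many other $H(F)$-orbits, by \cite{Br} and the finiteness of Galois cohomology over $F$. Each contributes to $I(z)$ a subquotient
$\operatorname{ind}_R^H\tau$, where $R=(H\cap B')(F)$ and $\tau$ is a conjugate of $\delta^{1/2}\sigma$. By the long exact sequence, it suffices to show that
$\Ext^i_H(\operatorname{ind}_R^H\tau,\C)=0$ for all $i$ and generic $z$.
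Let $R_u$ be the group of unipotent elements of $R$. By Shapiro's lemma (see \cite{Pr}, Section 2) and the exactness of $R_u$-coinvariants, this group is
$$\Ext^i_{R/R_u}\big((\delta'\tau)_{R_u},\C\big),$$
where $\delta'$ is a modular character independent of $z$.

The group $R_u$ acts on $\tau$ by the scalars $\psi_H$. So in the second case of Lemma~\ref{orbits} the coinvariants vanish. In the first case, choose a cocharacter $\eta$ of $H\cap B'$
whose image $\eta'\in Y$ is not in $Y_Z$. Then $\eta(\varpi^n)$ acts on $\delta'\tau$ by a constant times $z^{-n\eta'}$. For generic $z$ this scalar is not $1$. As $R/R_u$ is abelian,
all the $\Ext$ groups vanish.
\end{proof}

\section{A Formula for the Spherical Functions}\label{sect4}

Our goal is to compute
$$\Omega_z(\lambda)=\ell_z\big(\pi(\varpi^{-\lambda})\phi_z\big)$$
for dominant $\lambda\in Y$. These are the points that occur in the Cartan decompositions of \cite{KMS} and \cite{Sa2}.
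The subgroup $Z(\Fo)$ shows that $\Omega_z(\lambda)=0$ unless $\lambda\in Y'$.

Let $\mathbf 1_n(k)$ be $1$ if $n\mid k$ and $0$ otherwise. For a simple root $\alpha$ and $\mu\in Y'$, define $S_\alpha(\mu)$ as follows. If $\alpha$ is a Whittaker root, then
$$S_\alpha(\mu)=q^{-1}g\big(b(\av,\mu)\big).$$
If $\alpha$ is inert, then
$$S_\alpha(\mu)=q^{-1}\sum_{y\in\Fq}\xi(y^2-\Delta)^{-b(\nu,\mu)}.$$
If $\alpha$ is split, put $X=\varepsilon_\alpha q^{-1/2}z^{-\nu}$ and $X'=\varepsilon_\alpha^{-1}q^{-1/2}z^{-\nu'}$, and let $a=b(\nu,\mu)$ and $a'=b(\nu',\mu)$. Then
\begin{equation}\label{Ssplit}
S_\alpha(\mu)=q^{-1}J(-a,-a')+(1-q^{-1})\left(\mathbf 1_n(a')\frac{X}{1-X}+\mathbf 1_n(a)\frac{X'}{1-X'}\right).
\end{equation}

The Weyl group acts on the field $\C(\CT)$ in the usual way, by $w(z^\mu)=z^{w\mu}$. Let $\CK$ be the subfield generated by the $z^l$ with $l\in\Lambda$.
The $z^\mu$, $\mu\in Y'/(\Lambda+Y_Z)$, form a basis of $\C(\CT)$ over $\CK$. For $\mu\in Y'$, let $r$ be the integer with $1\le r\le n_\alpha$ and $r\equiv\pair{\alpha,\mu}\pmod{n_\alpha}$.
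Define an additive operator on $\C(\CT)$ by
\begin{equation}\label{action}
s_\alpha\star(fz^\mu)=s_\alpha(f)\,\frac{(1-q^{-1})z^{r\av}+(1-z^{n_\alpha\av})S_\alpha(\mu)}{1-q^{-1}z^{n_\alpha\av}}\;z^{s_\alpha\mu},\qquad f\in\CK.
\end{equation}
This is well defined, because $r$ and $S_\alpha(\mu)$ depend only on $\mu$ modulo $\Lambda+Y_Z$. Finally put
$$c_\alpha(z)=\frac{1-q^{-1}z^{-n_\alpha\av}}{1-z^{-n_\alpha\av}},\qquad c(z)=\prod_{\alpha>0}c_\alpha(z).$$

\begin{theorem}\label{main}
The operators \eqref{action} generate an action of $W$ on $\C(\CT)$. For dominant $\lambda\in Y'$ and generic $z$,
$$\Omega_z(\lambda)=q^{-\pair{\rho,\lambda}}\sum_{w\in W}w\star\big(c(z)z^\lambda\big).$$
\end{theorem}

We need the following facts about intertwining operators; see \cite{Mc1,Mc2} and \cite{Gao}, Corollary 7.4. For generic $z$, the space $\Hom_{\tG}(I(w^{-1}z),I(z))$ is one-dimensional.
It is spanned by the continuation of the standard intertwining integral. For a simple reflection this is
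$$M_\alpha f(g)=\int_Ff(w_\alpha^{-1}e_\alpha(y)g)\,dy,$$
where $\Fo$ has volume $1$. The Gindikin--Karpelevich formula gives $M_\alpha\phi_z=c_\alpha(z)\phi_{s_\alpha z}$, and $M_{w_0}\phi_z=c(z)\phi_{w_0z}$ for the long element.
Let $R_w\colon I(w^{-1}z)\to I(z)$ be the intertwining operator that takes $\phi_{w^{-1}z}$ to $\phi_z$. By uniqueness, $R_{ww'}=R_wR_{w'}$.

For $\mu\in Y$, let $f_\mu=f^z_\mu\in I(z)$ be the function supported in $\tB K_1$ with
$$f_\mu(tuk)=q^N\delta^{1/2}(t)\chi_z(t\varpi^{-\mu}),\qquad t\in\tT,\ u\in U(F),\ k\in K_1.$$
It is well defined because $T\cap K_1$ is central in $\tT$. It is fixed by the pro-$p$ Iwahori subgroup $I_1=U(\Fo)K_1$, and $f_{\mu+l}=z^lf_\mu$ for $l\in\Lambda$.
By \eqref{hensel} it lies in $I^\circ$, and
\begin{equation}\label{ellf}
\ell_z(f_\mu)=q^{-N}\Pi_zf_\mu(1)=z^\mu,\qquad\mu\in Y'.
\end{equation}
The Theorem will follow from two Lemmas. The first is Casselman's expansion \cite{Cas}, carried out at the level of $I_1$.

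\begin{lemma}\label{expand}
Let $\lambda$ be dominant, and let $v_z$ be the average of $\pi(\varpi^{-\lambda})\phi_z$ over $K_1$. For generic $z$,
$$v_z=q^{-\pair{\rho,\lambda}}\sum_{w\in W}c(w^{-1}z)\,R_wf_\lambda^{w^{-1}z}.$$
\end{lemma}

\begin{proof}
For $f\in I(z)$ and $t\in\tT$, put $\CJ_zf(t)=(M_{w_0}f)(w_0t)$. This is the continuation of $\int_{U^-}f(ut)\,du$.
The map $\CJ_z$ factors through the $U^-$-coinvariants and commutes with right translation by $\tT$. For $l\in\Lambda$, the element $\varpi^l$ acts on its image by
$\delta^{-1/2}(\varpi^l)z^{-l}$. Direct integration and the Gindikin--Karpelevich formula give
$$\CJ_zf_\mu(t)=\delta^{-1/2}(t)\chi_z(t\varpi^{-\mu}),\qquad \CJ_z\phi_z(t)=c(z)\delta^{-1/2}(t)\chi_z(t).$$
Since $\lambda$ is dominant, $\pi(\varpi^{-\lambda})\phi_z$ is fixed by $U(\Fo)$ and $T\cap K_1$. So $v_z$ is fixed by $I_1$, and is also the average over $U^-\cap K_1$. Therefore
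\begin{equation}\label{Jv}
\CJ_zv_z=q^{-\pair{\rho,\lambda}}c(z)\,\CJ_zf_\lambda.
\end{equation}

On the functions supported in $\tB U^-$, the map $\CJ_z$ is the projection onto the coinvariants. Hence the image of $f_\mu^{w^{-1}z}$ in the Jacquet module of $I(w^{-1}z)$
is an eigenvector of $\varpi^l$, with eigenvalue $\delta^{-1/2}(\varpi^l)z^{-wl}$. For generic $z$ these characters of $\Lambda$ are distinct. Thus
$\CJ_zR_wf_\mu^{w^{-1}z}=0$ for $w\ne1$.

It follows that the map $\bigoplus_w\CJ_{w^{-1}z}R_w^{-1}$ takes the vectors $R_wf_\mu^{w^{-1}z}$, for $w\in W$ and $\mu\in Y/\Lambda$, to linearly independent vectors.
By the Bruhat decomposition, $\dim I(z)^{I_1}\le|W|\,[Y:\Lambda]$. So this map is injective on $I(z)^{I_1}$. Since $R_w^{-1}v_z=v_{w^{-1}z}$, equation \eqref{Jv} shows that the two sides of the
Lemma have the same image.
\end{proof}

\begin{lemma}\label{rankone}
For a simple root $\alpha$, $\mu\in Y'$ and generic $z$, we have $\ell_z(R_{s_\alpha}f_\mu^{s_\alpha z})=s_\alpha\star z^\mu$.
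\end{lemma}

\begin{proof}
We first record how the functions $f_\kappa$ behave on $\tT$. For $\kappa,\eta\in Y$ and $u\in\Fo^\times$, the commutator formula gives
\begin{equation}\label{trans}
f_\kappa(t\varpi^{-\eta})=q^{\pair{\rho,\eta}}f_{\kappa+\eta}(t),\qquad f_\kappa(t\,\eta(u))=\xi(u)^{b(\eta,\kappa)}f_\kappa(t).
\end{equation}
We have $h_\alpha(\varpi^ku)^{-1}=\xi(u)^{kQ(\av)}\av(u)^{-1}\varpi^{-k\av}$, and so
\begin{equation}\label{transh}
f_\kappa\big(t\,h_\alpha(\varpi^ku)^{-1}\big)=q^k\,\xi(u)^{-Q(\av)(k+\pair{\alpha,\kappa})}f_{\kappa+k\av}(t).
\end{equation}

Now put $\kappa=s_\alpha\mu$ and $f=f_\mu^{s_\alpha z}$. Then $|\alpha(t)|f(s_\alpha(t))=f^z_\kappa(t)$ for $t\in\tT$.
The function $M_\alpha f$ is fixed by $I_1$ and supported in $\widetilde P_\alpha K_1$, so it is determined by its values at the points $tw_\alpha^{-1}$ and $t$.
The element $w_\alpha^{-2}=h_\alpha(-1)$ lies in $T(\Fo)$ and is central in $\tT$. Hence
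$$M_\alpha f(tw_\alpha^{-1})=|\alpha(t)|\int_Ff\big(s_\alpha(t)e_{-\alpha}(-y)\big)\,dy=q^{-1}f_\kappa(t).$$
Next we use \eqref{bruhat}, the identity $s_\alpha(h_\alpha(x))=h_\alpha(x)^{-1}$, and \eqref{transh}. They give
\begin{align*}
M_\alpha f(t)&=|\alpha(t)|\int_{\Fp}f\big(s_\alpha(t)h_\alpha(x)\big)\frac{dx}{|x|^2}=\int_\Fp f_\kappa\big(t\,h_\alpha(x)^{-1}\big)\,dx\\
&=(1-q^{-1})\sum_{\substack{k\ge1\\ k\equiv\pair{\alpha,\mu}\bmod n_\alpha}}f_{\kappa+k\av}(t).
\end{align*}
Therefore, first in the region of convergence and then by continuation,
\begin{equation}\label{Mf}
M_\alpha f=\frac{1-q^{-1}}{1-z^{n_\alpha\av}}\,f_{\kappa+r\av}+q^{-1}f^*.
\end{equation}
Here $f^*$ is supported in $\tB w_\alpha^{-1}I_1$, is fixed by $I_1$, and satisfies $f^*(tw_\alpha^{-1})=f_\kappa(t)$.
Since $R_{s_\alpha}=c_\alpha(s_\alpha z)^{-1}M_\alpha$, by \eqref{ellf} it remains to prove that
\begin{equation}\label{goal}
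q^{-1}\ell_z(f^*)=S_\alpha(\mu)z^\kappa.
\end{equation}

The function $f^*$ need not lie in $I^\circ$, so we must describe the extension of $\ell_z$. For $\varphi\in I(z)$ put
$$\ell^\alpha(\varphi)=\int_{Z\backslash H_\alpha}\Pi_z\varphi(h)\,dh,$$
where the image of $H_\alpha\cap K_1$ has volume $q^{-1}$. This is to be interpreted as follows.
If $\alpha$ is inert, the domain is compact. If $\alpha$ is a Whittaker root, then \eqref{formW} and \eqref{bruhat} give
\begin{equation}\label{iotaW}
\iota(x)\in U\,\psi(x)h_\alpha(x)^{-1}\,w_\alpha^{-1}e_\alpha(x^{-1}).
\end{equation}
For large $|x|$ the integrand is $\psi(x)$ times a function of $x$ modulo $1+\Fp$. So the integrals over large balls stabilize, and we take their limit.
If $\alpha$ is split, then \eqref{formS} and \eqref{bruhat} give
\begin{equation}\label{iotaS}
\iota(x)\in U\,\tilde\nu(x)h_\alpha(1-x)^{-1}\,w_\alpha^{-1}e_\alpha\big((1-x)^{-1}\big).
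\end{equation}
For small $|x|$, replacing $x$ by $\varpi^nx$ multiplies the integrand by $X^n$, by \eqref{formS}. For large $|x|$, replacing $x$ by $\varpi^{-n}x$ multiplies it by $X'^n$, by \eqref{iotaS}.
For generic $z$ neither factor is $1$, and we sum the two tails as geometric series.

In each case $\ell^\alpha$ is $H_\alpha$-invariant. So $\varphi\mapsto\int_{H_\alpha\backslash H}\ell^\alpha(\pi(h)\varphi)\,dh$ is an $H$-invariant functional on the functions supported in $\widetilde P_\alpha H$.
It agrees with \eqref{ell} on $I^\circ$, so by Theorem~\ref{mult} it equals $\ell_z$. For $\varphi=f^*$ the outer integrand is supported on the image of $H_1$, by \eqref{hensel}, and is constant there. That image has volume $q^{1-N}$. Thus
$$q^{-1}\ell_z(f^*)=q^{-N}\ell^\alpha(f^*).$$
If $h\in Utw_\alpha^{-1}e_\alpha(y)$ with $y\in\Fo$, then $q^{-N}\Pi_zf^*(h)=q^{-N}\Pi_zf_\kappa(t)$. This is evaluated by \eqref{ellf}, \eqref{trans} and \eqref{transh}. All other $h\in H_\alpha$ contribute zero.

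Case (1): $\alpha$ is a Whittaker root. We integrate over $|x|\geq1$ in \eqref{iotaW}. The shells with $|x|>1$ contribute zero, since $\psi$ is nontrivial on $\Fo$. The units contribute
$$q^{-1}\sum_{u\in\Fq^\times}\psi(u)\xi(u)^{-b(\av,\kappa)}z^\kappa=q^{-1}g\big(b(\av,\mu)\big)z^\kappa.$$

Case (2): $\alpha$ is inert. Here $H_\alpha(F)=Z(F)H_\alpha(\Fo)$, so we may compute inside $K$. Each residue class of $y\in\Fo$ has volume $q^{-1}$. By \eqref{formI} it contributes
$q^{-1}\xi(y^2-\Delta)^{b(\nu,\kappa)}z^\kappa$. Since $b(\nu,\kappa)\equiv-b(\nu,\mu)\pmod n$, the sum is $S_\alpha(\mu)z^\kappa$.

Case (3): $\alpha$ is split. We integrate over $|1-x|\ge1$ in \eqref{iotaS}, against $dx/|x|$. Write $x=\varpi^ju$ and $1-x=\varpi^kv$ with $u$ and $v$ units. The integrand is
$$\varepsilon_\alpha^j\,q^{k-j/2}\,\xi(v)^{-Q(\av)(k+\pair{\alpha,\kappa})}\,\xi(u)^{b(\nu,\kappa)+kQ(\av)}\,z^{\kappa+k\av-j\nu}.$$
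Note that $b(\nu,\kappa)=-a'$ and $Q(\av)\pair{\alpha,\kappa}=-a-a'$. There are three ranges.
If $j=k=0$, we obtain
$$q^{-1}\sum_{u\neq0,1}\xi(u)^{-a'}\xi(1-u)^{a+a'}z^\kappa=q^{-1}J(-a,-a')z^\kappa,$$
on taking $(1-u)^{-1}$ as the variable. If $j>0$, then $k=0$ and $v\equiv1$, so the integrand is $\xi(u)^{-a'}X^jz^\kappa$.
If $j<0$, then $k=j$ and $v\equiv-u$. The terms $kQ(\av)$ cancel, and the integrand is $\xi(u)^aX'^{-j}z^\kappa$.
Integrating over $u$ and summing over $j$ gives the last two terms of \eqref{Ssplit}.

This proves \eqref{goal} in all cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We claim that for any word $w=s_1\cdots s_k$ in the simple reflections, any $\mu\in Y'$ and generic $z$,
\begin{equation}\label{word}
\ell_z\big(R_wf_\mu^{w^{-1}z}\big)=s_1\star\cdots\star s_k\star z^\mu.
\end{equation}
For $k=0$ this is \eqref{ellf}. Suppose it holds for $w$, and write the right side as $\sum_\kappa p_\kappa(z)z^\kappa$ with $p_\kappa\in\CK$. Then the identity
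$$\ell\big(R_wf_\mu^{w^{-1}z}\big)=\sum_\kappa p_\kappa(z)\,\ell(f_\kappa^z)$$
holds for $\ell=\ell_{z'}$ whenever $z'\sim z$. By Theorem~\ref{mult} it holds for every invariant functional $\ell$ on $I(z)$. Replace $z$ by $s_\alpha z$ and take $\ell=\ell_z\circ R_{s_\alpha}$.
Lemma~\ref{rankone} then gives \eqref{word} for $s_\alpha w$. The left side of \eqref{word} depends only on the element $w$, so the operators define an action of $W$.

By \eqref{hensel}, $\ell_z$ takes the same value on all the $K_1$-translates of $\pi(\varpi^{-\lambda})\phi_z$. Hence $\Omega_z(\lambda)=\ell_z(v_z)$.
The formula follows from Lemma~\ref{expand} and \eqref{word}, since $c\in\CK$.
\end{proof}

\begin{remark}
For the Whittaker model, \eqref{action} is a normalization of the Chinta--Gunnells action, and Theorem~\ref{main} is the formula of \cite{CO,Mc2}.
For $n=1$ and split $\alpha$, formula \eqref{action} factors as
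$$s_\alpha\star z^\mu=\frac{1-q^{-1}z^{-\av}}{1-q^{-1}z^{\av}}\cdot\frac{(1-q^{-1}X^{-1})(1-q^{-1}X'^{-1})}{(1-X)(1-X')}\,z^{s_\alpha\mu}.$$
This is the functional equation of the linear theory \cite{KMS,Sa2}.
\end{remark}

\section{Comparison with Whittaker Functions}\label{sect5}

In this Section we assume that no root is inert. We also assume that there is a finite multiset $\Theta^+$ in $Y'/Y_Z$ with two properties.
If $\alpha$ is a Whittaker root, then $s_\alpha$ permutes $\Theta^+$. If $\alpha$ is split, then $\Theta^+$ contains $\nu_\alpha$ and $\nu_\alpha'$, and $s_\alpha$ permutes the remaining elements.
Such sets are familiar from the linear theory \cite{Sa2,WZ}, and we exhibit one for the Bessel models below.

Call $\mu\in Y'$ {\it typical} if $n\nmid b(\theta,\mu)$ for all $\theta\in\Theta^+$. This condition is preserved by $W$ and by translation by $\Lambda+Y_Z$.
By \eqref{gauss} and our choice of $\psi$, we may choose numbers $\tau(k)$, for nonzero $k\in\Z/n\Z$, with
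$$\tau(k)^2=q^{-1/2}g(k),\qquad\tau(-k)=\tau(k)^{-1}.$$
For typical $\mu$ put $\gamma(\mu)=\prod_{\theta\in\Theta^+}\tau\big(b(\theta,\mu)\big)$.

The group $ZU^-$ is also a model, with the given lift of $Z$ and with the lifts $\psi(x)e_{-\alpha}(x)$ of the simple root subgroups. All of its simple roots are Whittaker roots.
Let $\mathcal W_z(\lambda)$ be its spherical function. This is the metaplectic Whittaker function.

\begin{theorem}\label{typical}
Let $\lambda\in Y'$ be dominant and typical. Then $\Omega_z(\lambda)$ and $\mathcal W_z(\lambda)$ are Laurent polynomials in $z$. If $\mathcal W_z(\lambda)=\sum_\mu m_\mu z^\mu$,
then every $\mu$ that occurs is typical, and
$$\Omega_z(\lambda)=\sum_\mu\frac{\gamma(\mu)}{\gamma(\lambda)}\,m_\mu z^\mu.$$
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, the twisted group algebra $\CK\rtimes W$ acts on $\C(\CT)$. This algebra contains the Demazure--Lusztig elements $\CD_\alpha=(1+s_\alpha)c_\alpha-1$.
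They satisfy the braid relations, and their products over reduced words satisfy $\sum_w\CD_w=\sum_ww\cdot c$. See \cite{Mac}, Section 5.5, and \cite{CGP,PP} for
the use of this identity in the Whittaker case. Hence
\begin{equation}\label{DL}
\Omega_z(\lambda)=q^{-\pair{\rho,\lambda}}\sum_w\CD_w\star z^\lambda.
\end{equation}
From \eqref{action} we find that
\begin{equation}\label{DLa}
\CD_\alpha\star z^\mu=(1-q^{-1})\frac{z^{(r-\pair{\alpha,\mu})\av}-1}{1-z^{n_\alpha\av}}\,z^\mu+S_\alpha(\mu)z^{s_\alpha\mu}.
\end{equation}
The first term is a Laurent polynomial with exponents in $\mu+\Lambda$, and is the same for the two models. If $\mu$ is typical, then $S_\alpha(\mu)$ is a constant.
So the operators of both models preserve the $\C$-span of the typical monomials.

Let $\mu$ be typical. If $\alpha$ is a Whittaker root, then $\gamma(s_\alpha\mu)=\gamma(\mu)$. If $\alpha$ is split, then $s_\alpha\nu=-\nu'$ gives
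$$\frac{\gamma(s_\alpha\mu)}{\gamma(\mu)}=\frac{\tau(-a)\tau(-a')}{\tau(a)\tau(a')}=q^{-1}g(-a)g(-a').$$
In both cases, using \eqref{gauss} in the second,
$$S_\alpha(\mu)=\frac{\gamma(s_\alpha\mu)}{\gamma(\mu)}\,q^{-1}g\big(b(\av,\mu)\big).$$
So the linear map $z^\mu\mapsto\gamma(\mu)z^\mu$ carries the operators $\CD_\alpha$ of the Whittaker model to those of $H$. The Theorem follows from \eqref{DL}.
\end{proof}

For large $n$ there is one term for each element of $W$, as in the stable case for Whittaker coefficients \cite{BBF2}.

\begin{corollary}
Let $\lambda$ be typical, and suppose that $1\le\pair{\alpha,\lambda}\le n_\alpha$ for all positive roots $\alpha$. Then
$$\Omega_z(\lambda)=q^{-\pair{\rho,\lambda}}\sum_{w\in W}\frac{\gamma(w\lambda)}{\gamma(\lambda)}\,z^{w\lambda}\prod_{\substack{\alpha>0\\ w\alpha<0}}q^{-1}g\big(b(\av,\lambda)\big).$$
\end{corollary}

\begin{proof}
Apply \eqref{DLa} along a reduced word for $w$. At each step $r=\pair{\alpha,\mu}$, so only the second term survives.
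\end{proof}

\section{Bessel Models on Covers of Orthogonal Groups}\label{sect6}

We now apply these results to the orthogonal groups.
Let $V'\subset V_0\subset V$ be split unimodular quadratic modules over $\Fo$, with $\operatorname{rank}V'\geq2$. We suppose that $V_0=V'\perp\Fo v$, and that $V$ is the orthogonal sum of $V_0$ and
$k\geq0$ hyperbolic planes. Let $U_0$ be the unipotent radical of a parabolic subgroup of $SO(V)$ with Levi factor $GL_1^k\times SO(V_0)$. Put
$$G=SO(V)\times SO(V'),\qquad H=SO(V')\ltimes U_0,$$
with $SO(V')$ embedded diagonally. If $k\ge1$, the abelianization of $U_0(F)$ is $F^{k-1}\oplus V_0(F)$. The Bessel character is obtained by applying $\psi$ to the sum of the first $k-1$ coordinates and the
inner product with $v$.

Give $SL(V)\times SL(V')$ the cover for which $Q$ is $1$ on the coroots of the first factor and $-1$ on those of the second, and restrict it to $G$.
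It splits over the diagonal $SL(V')$. This splitting agrees with that of $K$, since $SL(V')(\Fo)$ is generated by unipotent elements. We lift $U_0$ by its canonical lift times the Bessel character.
This defines a splitting over $H$.

Put $m=\operatorname{rank}V'$, which is the rank of the group $SO(V_0)\times SO(V')$. List the standard cocharacters of $SO(V_0)$ and $SO(V')$ alternately, beginning with the former, as $x_1,\dots,x_m$.
Let $x_{1-k},\dots,x_0$ be those of $GL_1^k$. These vectors are orthogonal for $b$, and $b(x_i,x_i)$ is $2$ on the first factor of $G$ and $-2$ on the second. Put
$$\beta_i=x_i-x_{i+1}\quad(1\le i<m),\qquad\beta_m=x_{m-1}+x_m.$$
Then $b(\beta_i,\beta_i)=0$. The simple coroots of $SO(V_0)\times SO(V')$ are
\begin{equation}\label{colors}
\beta_i+\beta_{i+1}\quad(1\le i<m),\qquad\text{and}\quad\beta_{m-2}+\beta_m\quad\text{if }m\geq3.
\end{equation}
The geometry in the next result is that of the linear theory \cite{KMS,Sa2}. We include a proof, since we need it over $\Fo$.

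\begin{theorem}\label{bessel}
For a suitable $B$, the group $H$ is a model with $Z=1$. The simple roots of $SO(V_0)\times SO(V')$ are split, and $\nu_\alpha,\nu_\alpha'$ are the two summands in \eqref{colors}.
The other simple roots are Whittaker roots. The lifts $\varpi^\mu$ may be chosen so that every $\varepsilon_\alpha$ is $1$. Consequently the generic multiplicity is
$$d=\big(n/\gcd(n,2)\big)^{m+k},$$
and the spherical functions are given by Theorem~\ref{main}. Theorem~\ref{typical} applies with
$$\Theta^+=\{x_i\pm x_j\mid i<j,\ x_i\text{ and }x_j\text{ belong to different factors of }G\}.$$
\end{theorem}

\begin{proof}
Suppose first that $k=0$. A Borel subgroup is given by isotropic flags in $V$ and $V'$. Consider the flags in $V$ whose first line is spanned by a vector $e=v+v'$ with $v'\in V'$.
Then $v'$ has unit norm, and its orthogonal complement $V''$ in $V'$ is identified with $e^\perp/\Fo e$. By Witt's theorem $SO(V')$ is transitive on such $v'$, with stabilizer $SO(V'')$.
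The remaining data form a pair of flags for $V''\subset V'$, and we impose the same condition on these. Continuing in this way, we obtain an open subscheme of the flag variety on which $H$ acts simply transitively.
Take $B$ to be an $\Fo$-point of it.

If $P_\alpha$ fixes the line through $e$, then $H_\alpha$ fixes $e$, and we are reduced to the pair $V''\subset V'$. If not, and $\operatorname{rank}V=3$, then $H_\alpha=H=\mathbb{G}_m$ and $\{\nu,\nu'\}=\{x_1\pm x_2\}$.
Otherwise $P_\alpha$ preserves an isotropic plane $E$ containing $e$. By the conditions imposed on the flags, the line $L=E\cap V'$ and the first line $L'$ of the flag in $V'$ span a hyperbolic plane.
Let $\mathbb{G}_m$ act by $x$ on $L$, by $x^{-1}$ on $L'$, and trivially on the complement of this plane. It preserves every isotropic subspace containing $L$ or $L'$. So it is contained in $H_\alpha$, and equals $H_\alpha$ by dimension.
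At the fixed flag that begins with $L$, its cocharacter is $x_1-x_2$. This identifies the $\nu_\alpha$ and $\nu_\alpha'$ by induction.

For general $k$, extend this Borel subgroup of the Levi factor by the unipotent group opposite to $U_0$. The groups $H_\alpha$ for the roots of the Levi factor are unchanged. For any other simple root, $H_\alpha$ is the root subgroup of $-\alpha$.
It maps onto a coordinate line of $F^{k-1}$ or onto the line through $e$. The inner product of $e$ and $v$ is a unit, so these are Whittaker roots. The two properties of $\Theta^+$ follow by inspection of \eqref{colors}.

It remains to treat the constants $\varepsilon_\alpha$. They are computed in the Levi factor, so we may again take $k=0$. Put $\tilde\nu'(x)=s_\alpha(\tilde\nu(x))^{-1}$. By \eqref{conj}, $\tilde\nu(\varpi)\tilde\nu'(\varpi)=h_\alpha(\varpi)$.
Each occurrence of $\beta_i$ in \eqref{colors} thus provides a lift of $\beta_i(\varpi)$. If the lifts of each $\beta_i$ agree, we may take $\varpi^{\beta_i}$ to be their common value, and then all $\varepsilon_\alpha=1$.
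For $m=2$ each $\beta_i$ occurs once, so suppose $m\ge3$.

The lifts $\tilde\nu$ and $\tilde\nu'$ are obtained by conjugating $H_\alpha$ into $\tB$ by $g=e_{-\alpha}(1)$ and $g=w_\alpha^{-1}$ respectively, and projecting to $\tT$. Each of these points $g$ lies in a $B\times H$-orbit of codimension one, with stabilizer $\mathbb{G}_m$.
Different $\beta_i$ belong to different orbits. Since $H$ is now semisimple, it has no nonconstant units. So the boundary divisors are independent in the Picard group of $B\backslash G$, which has rank $m$.
Hence there is exactly one such orbit for each $\beta=\beta_i$. By Hilbert's Theorem 90, two of our points $g$ and $g'$ belonging to $\beta$ satisfy $g'\in tUgH$ with $t\in T(F)$.
The two lifts of $\beta(\varpi)$ are conjugate by $t$. So they differ by the factor $(\omega(t),\varpi)$, where $\omega$ is the character $b(\beta,\cdot)$ of $T$.

Let $\Psi$ be the rational function on $G$ with $\Psi(tuh)=\omega(t)$. Suppose that $\beta=\nu$. Since $b(\beta,\beta)=0$, formula \eqref{formS} gives $\Psi(e_{-\alpha}(1-x))=1$. Suppose instead that $\beta=\nu'$.
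With $y=(1-x)^{-1}$, the torus component in \eqref{iotaS} projects to $\nu(y-1)\nu'(y)$. So $\Psi(w_\alpha^{-1}e_\alpha(y))=(y-1)^{-b(\nu,\nu')}$.
Letting $x$, respectively $y$, tend to $0$, we see that $\Psi$ has neither a zero nor a pole along the divisor, and that $\Psi(g)=\pm1$. Therefore $\omega(t)=\Psi(g')/\Psi(g)=\pm1$, and the lifts agree.
\end{proof}

A coweight $(\lambda_i;\lambda_j')$ of $SO(V)\times SO(V')$ is typical exactly when $2\lambda_i\not\equiv\pm2\lambda_j'\pmod n$ for all $i$ and $j$.
The coweight $0$ is at the other extreme, and the value there governs the local period of Ichino and Ikeda. On a cover this period is an average of $d$ squared absolute values.

\begin{corollary}
Let $k=0$, and choose the $\varpi^\mu$ as in Theorem~\ref{bessel}. Let $z$ be unitary and generic, and normalize the invariant inner product on $I(z)$ so that $\phi_z$ has length $1$. Put $P=q^{-N}|(B\backslash G)(\Fq)|$. Then, with the measure of \eqref{ell},
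$$\int_H\pair{\pi(h)\phi_z,\phi_z}\,dh=\frac1{dP}\sum_{z'\sim z}|\Omega_{z'}(0)|^2.$$
\end{corollary}

\begin{proof}
The complement of the open orbit has measure zero. Comparing the volumes of the image of $K_1$, we find that
$$\pair{f,f'}=\frac1P\sum_{\mu\in Y/\Lambda}\delta^{-1}(\varpi^\mu)\int_Hf(\varpi^\mu h')\overline{f'(\varpi^\mu h')}\,dh'.$$
The Harish-Chandra function of the linear group $G(F)$ is integrable over $H$ (\cite{II}, Proposition 1.1). By the same formula for $n=1$ and $z=1$, and Tonelli's theorem, the spherical vector of that linear principal series is integrable over $H$.
A multiple of it dominates any element of $I(z)$. So \eqref{ell} converges absolutely on all of $I(z)$, and gives $\ell_z$ by uniqueness.
Put $a_\mu=\delta^{-1/2}(\varpi^\mu)\int_H\phi_z(\varpi^\mu h)\,dh$. By Fubini's theorem the integral in question is $P^{-1}\sum_\mu|a_\mu|^2$. Since $\Omega_{z'}(0)=\sum_\mu z'^\mu a_\mu$, the Corollary follows from Parseval's identity on $Y/\Lambda$.
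\end{proof}

We end with a model for which $Z\ne1$.

\begin{example}
Let $n=3$, and give $G=GL_6$ the cover obtained from $SL_7$, so that $b(\mu,\mu')=\sum\mu_i\mu_i'+(\sum\mu_i)(\sum\mu_i')$.
Let $H=GL_2\ltimes U_0$ be the Ginzburg--Rallis subgroup, where $GL_2$ is diagonal in the Levi factor $GL_2^3$. The character of $U_0$ is $\psi$ of the sum of the traces of the two blocks adjacent to the diagonal.
The restriction of $Q$ to $GL_2$ is divisible by $3$, so the cover splits over $GL_2(F)$ by \cite{BD}. After a twist by a character of the determinant, the splitting agrees with that of $K$.

The open orbit corresponds to three distinct points of the projective line, so $Z$ is the center of $G$. The stabilizer of two of the points is a split torus, so the three simple roots of the Levi factor are split.
The other two are Whittaker roots, since a matrix of rank one whose kernel and image differ has nonzero trace. Here $\Lambda=3Y$ and $Y'=\{\mu\mid\sum\mu_i\equiv0\bmod3\}$.
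Thus the generic multiplicity is $81$, and Theorem~\ref{main} gives the spherical functions.
\end{example}

\end{document}
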